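# Coherence in Extensions of S4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherence of a variety, the property that finite presentability passes to finitely generated subalgebras, is what uniform deductive interpolation adds to deductive interpolation. Kowalski and Metcalfe showed that it fails for a broad family of canonical modal logics. In this paper, the coherent normal extensions of $\mathsf{S4}$ are characterized, with no assumption of canonicity, completeness, or interpolation. They are the logics whose finitely generated free algebras are finitely presented over one of the splitting logics $\mathsf G_1\supset\mathsf G_2\supset\cdots$, where $\mathsf G_k$ allows proper clusters only at depth at most $k$. It follows that every coherent extension of $\mathsf{S4}$ has the finite model property, and that $\mathsf{S4Grz.2}$ is the greatest one that is not locally tabular. A similar characterization is obtained for the intermediate logics contained in $\mathsf{KC}$, and used to show that the Kreisel–Putnam logic is not coherent.

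## 1 Introduction

A variety is *coherent* if the class of its finitely presented members is closed under taking finitely generated subalgebras. A logic is called coherent if its variety of algebras is coherent. In logical terms, this means that the consequences of a formula in a given finite set of variables always follow from one of these consequences. The property is necessary for the existence of a model completion [16]. Together with deductive interpolation, it is equivalent to right uniform deductive interpolation [7, 9].

Locally tabular logics are trivially coherent. The classical non-trivial examples come from the uniform interpolation theorems of Pitts for $\mathsf{IPC}$ [12], Shavrukov for $\mathsf{GL}$ [14], and Visser for $\mathsf{S4Grz}$ [15]; see [6] for a survey. On the negative side, Ghilardi and Zawadowski proved that $\mathsf{S4}$ lacks uniform interpolation [4], and went on to study which of its extensions have model completions [5]. Kowalski and Metcalfe gave a fixpoint criterion for the failure of coherence, and applied it to all countably canonical modal logics that admit finite chains [9, 10].

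These results leave a large gap. A model completion requires amalgamation, which only finitely many extensions of $\mathsf{S4}$ possess. The fixpoint criterion requires closure under suitable completions, and does not decide even the case of $\mathsf{S4.3Grz}$, left open in [10].

In this paper, we close this gap for $\mathsf{S4}$. Call an extension $\mathsf L$ of a logic $\mathsf L_0$ *locally principal* if each finitely generated free algebra of $\mathsf L$ is finitely presented in the variety of $\mathsf L_0$. Let $\mathsf G_k$ be the least extension of $\mathsf{S4}$ that is refuted on the frame consisting of a two-element cluster below a $k$-element chain. Our main result (Theorem 4.3) states that

> *a normal extension of $\mathsf{S4}$ is coherent if and only if it is a locally principal extension of $\mathsf G_k$ for some $k\ge 1$.*

The coherence of these logics is derived from Visser's theorem, so that theorem accounts for every instance of coherence above $\mathsf{S4}$.

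The characterization has several consequences that are not apparent from the definition. Every coherent extension of $\mathsf{S4}$ has the finite model property, and is either locally tabular or contained in $\mathsf{S4Grz.2}$. The coherent extensions form a sublattice, and continuum many of them are not locally tabular. Moreover, coherence, a property of global consequence, implies its counterpart for implication.

In Section 2, we recall the dual description of coherence in terms of open maps, which follows the approach to uniform interpolation in [5, 8]. In Section 3, we give a criterion for the existence of covers of finite models, and use it to show that a coherent logic with arbitrarily long chains has all finite rooted posets with a greatest element among its frames. In Section 4, we encode arbitrary models by models with a greatest element and obtain the characterization. Finally, in Section 5, we apply the same encoding to intermediate logics.

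## 2 Coherence and Canonical Frames

In this section, we fix notation and collect the results that we use without proof. Until Section 5, a *logic* is a normal extension of $\mathsf{S4}$, a *frame* is a quasi-ordered set, and a *chain* is a linearly ordered set. The symbols $\bar x,\bar y$ denote finite sets of variables.

Let $X(\bar x)$ be the canonical frame of $\mathsf{S4}$ over $\bar x$. Its points, the maximal consistent sets of formulas in $\bar x$, are called *types*. We write $u\le v$ if $u$ sees $v$, and put ${\uparrow}u=\{v\mid u\le v\}$. The sets $[\varphi]=\{u\mid\varphi\in u\}$ are the clopen sets of a Stone topology. For a logic $\mathsf L$, the $\mathsf L$-consistent types form a closed upset $X_{\mathsf L}(\bar x)$, which is the dual space of the free algebra of $\mathsf L$ over $\bar x$.

A *morphism* is a continuous p-morphism, finite frames being discrete. A substitution $s$ of formulas in $\bar x$ for the variables $\bar y$ induces a morphism
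$$s^*\colon X(\bar x)\to X(\bar y),\qquad s^*(u)=\{\varphi\mid s(\varphi)\in u\},$$
which maps $X_{\mathsf L}(\bar x)$ into $X_{\mathsf L}(\bar y)$. The morphism $X(\bar x,\bar y)\to X(\bar y)$ that forgets $\bar x$ is denoted by $\pi$.

The *depth* of a point is the supremum of the numbers of clusters in chains starting from it. Morphisms do not increase depth. The following facts are standard (see [1, Chapters 8–10] and [2, 3]).

- **(P1)** For $k\ge1$, the points of $X(\bar x)$ of depth at most $k$ form a finite upset of isolated points. Every other point sees a point of depth exactly $k$.
- **(P2)** Every non-empty closed set $C\subseteq X(\bar x)$ has a *maximal* point, that is, a point $z\in C$ such that $z\le v\in C$ implies $v\le z$.
- **(P3)** If a closed upset of $X_{\mathsf L}(\bar x)$ admits a morphism onto a finite frame, then this frame is a frame for $\mathsf L$.
- **(P4)** For each finite rooted frame $\mathfrak F$, there is a least logic $\mathsf{S4}/\mathfrak F$ for which $\mathfrak F$ is not a frame, axiomatized by the Jankov–Fine formula of $\mathfrak F$. A type $u$ is consistent with this logic if and only if no closed upset of ${\uparrow}u$ admits a morphism onto $\mathfrak F$.

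For $k\ge0$, let $\mathfrak F_k$ consist of a chain $c_1>\dots>c_k$ and a two-element cluster below it, and put
$$\mathsf G_k=\mathsf{S4}/\mathfrak F_k .$$
For $k\geq 1$, the finite frames for $\mathsf G_k$ are those whose proper clusters have depth at most $k$.

It is well known that $\mathsf{S4Grz}$ is the least logic containing $\mathsf G_0$ and $\mathsf G_1$, and that it has the finite model property. Its extension $\mathsf{S4Grz.2}$ by $\Diamond\Box x\to\Box\Diamond x$ is the logic of finite rooted posets with a greatest element. By the Segerberg–Maksimova theorem, a logic fails to be locally tabular if and only if all finite chains are frames for it [1, 11].

An extension $\mathsf L$ of $\mathsf L_0$ is locally principal exactly when $X_{\mathsf L}(\bar x)$ is open in $X_{\mathsf L_0}(\bar x)$ for every $\bar x$. Equivalently, for every $\bar x$ there is a formula $\delta(\bar x)$ such that for all $\varphi(\bar x)$,
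$$\vdash_{\mathsf L}\varphi\iff\ \vdash_{\mathsf L_0}\Box\delta\to\varphi .$$

**Lemma 2.1.** *The following are equivalent:*

1. *$\mathsf L$ is coherent.*
2. *For all disjoint $\bar x,\bar y$, the image under $\pi$ of each clopen upset of $X_{\mathsf L}(\bar x,\bar y)$ is clopen in $X_{\mathsf L}(\bar y)$.*
3. *For every substitution $s$, the image under $s^*$ of each clopen upset of $X_{\mathsf L}(\bar x)$ is clopen in $X_{\mathsf L}(\bar y)$.*

*Proof.* By [9, Theorem 2.3], $\mathsf L$ is coherent if and only if compact congruences on the free algebra over $\bar x,\bar y$ restrict to compact congruences on the free algebra over $\bar y$. Congruences correspond to closed upsets, compact congruences to clopen upsets, and restriction to taking the image under $\pi$. Hence (1) and (2) are equivalent.

Clearly (3) implies (2). For the converse, take $\bar x,\bar y$ disjoint and identify $X_{\mathsf L}(\bar x)$ with the clopen upset of $X_{\mathsf L}(\bar x,\bar y)$ defined by $\Box\bigwedge_{y\in\bar y}(y\leftrightarrow s(y))$. Under this identification, $s^*$ is the restriction of $\pi$. ∎

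In particular, locally principal extensions of a coherent logic are coherent.

Visser [15] proved that for every formula $\varphi(\bar x,\bar y)$ there is a formula $\psi(\bar y)$ that implies, in $\mathsf{S4Grz}$, the same formulas in $\bar y$ as $\varphi$. This says that $\pi$ maps $[\varphi]$ onto $[\psi]$ in the spaces of $\mathsf{S4Grz}$. The identification used in the last proof therefore gives the following form of his result.

**Theorem 2.2** (Visser)**.** *For every substitution $s$, the map $s^*\colon X_{\mathsf{S4Grz}}(\bar x)\to X_{\mathsf{S4Grz}}(\bar y)$ is open.*

## 3 A General Criterion

In this section, we show that coherence forces a logic to have many frames. The idea is to compare two sequences of models that are eventually indistinguishable by any single formula. If the models in the first sequence can be refined in a certain way, then so can almost all models in the second, and their refinements yield new frames.

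The *type* of a finite rooted model is the type of its root. A finite model is *reduced* if distinct points have distinct types; it may then be identified with an upset of the canonical model. Sequences $(M_m)$ and $(N_m)$ of finite rooted models over $\bar y$ are *asymptotic* if each formula in $\bar y$ has the same truth value at the roots of $M_m$ and $N_m$ for all sufficiently large $m$.

Fix a logic $\mathsf L$ and a formula $\sigma(\bar x,\bar y)$. A *$\sigma$-cover* of a finite rooted model $N$ over $\bar y$ is a point $w\in X_{\mathsf L}(\bar x,\bar y)$ such that $\Box\sigma\in w$ and $\pi(w)$ is the type of $N$. If $N$ is reduced, then $\pi$ restricts to a morphism from ${\uparrow}w$ onto $N$ that respects the variables $\bar y$.

**Lemma 3.1.** *Let $\mathsf L$ be coherent, and let $(M_m)$ and $(N_m)$ be asymptotic sequences of finite rooted models on frames for $\mathsf L$. If every $M_m$ has a $\sigma$-cover, then $N_m$ has a $\sigma$-cover for all sufficiently large $m$.*

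*Proof.* By Lemma 2.1, the image of $[\Box\sigma]\cap X_{\mathsf L}(\bar x,\bar y)$ under $\pi$ is defined in $X_{\mathsf L}(\bar y)$ by a single formula. This formula holds at the root of every $M_m$, and hence at the root of $N_m$ for large $m$. ∎

Our first application doubles a chain. Let $P$ be a finite rooted poset with a greatest element $t$, and let $D$ be a non-empty downset of $P$ with $t\notin D$. Form $P[D;n]$ by adding a chain $c_1>\dots>c_n$ whose points lie below $t$ and above the points of $D$, and are incomparable with the other points of $P$. Form $P[D;n,n]$ by adding in the same way a second chain $c'_1>\dots>c'_n$, whose points are incomparable with those of the first.

**Lemma 3.2.** *Let $\mathsf L$ be coherent. If $P[D;n]$ is a frame for $\mathsf L$ for all $n\ge1$, then so is $P[D;n,n]$ for all $n\ge1$.*

*Proof.* Fix $n$. Let $\bar y$ consist of variables $y_u$ for $u\in P$ and further variables $y_0,\dots,y_n$. Define a model $N_m$ on $P[D;m]$ by making $y_u$ true only at $u$, and $y_j$ true exactly at the points $c_i$ with $i\equiv j\pmod{n+1}$. This model is reduced, since the points of $P$ have their own variables and adjacent points of the chain have different labels.

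The truth value of a formula at $c_i$ does not depend on $m\ge i$. Its truth value at each $u\in P$ is eventually constant in $m$. This follows by induction on formulas, since the statement that $\varphi$ holds at some $c_i$ with $i\le m$ is monotone in $m$. Hence the sequences $(N_{m(n+1)})_{m\ge1}$ and $(N_{m(n+1)+n})_{m\ge1}$ are asymptotic.

Take new variables $x_1,\dots,x_n$, and put $\xi=\bigvee_j x_j$ and $\delta=\bigvee_{u\in D}y_u$. Let $\sigma$ be the conjunction of
$$x_j\to\Big(y_0\wedge\bigwedge_{i<j}\Diamond x_i\wedge\bigwedge_{i>j}\neg\Diamond x_i\Big)\qquad(1\le j\le n),\tag{1}$$
$$\delta\to\Diamond x_n,\tag{2}$$
$$\Diamond\xi\to(\xi\vee\delta).\tag{3}$$
By reflexivity, (1) ensures that no point satisfies two of the $x_j$.

Suppose that $n+1$ divides $m$, so that $c_m$ satisfies $y_0$. Replace $c_m$ in $N_m$ by a chain of $n$ points satisfying $y_0$, and make $x_j$ true only at the $j$-th of these from the top. The resulting model is based on $P[D;m+n-1]$, satisfies $\sigma$ everywhere, and maps p-morphically onto $N_m$ when the $x_j$ are forgotten. So its type is a $\sigma$-cover of $N_m$.

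By Lemma 3.1, $N_m$ therefore has a $\sigma$-cover $w$ for some $m>n$ with $m\equiv n\pmod{n+1}$. Let $f\colon{\uparrow}w\to N_m$ be the associated morphism. Let $h\colon P[D;m]\to P[D;n]$ be the p-morphism that fixes $P$, sends $c_{m-n+j}$ to $c_j$ for $1\le j\le n$, and sends the remaining $c_i$ to $t$. None of the lowest $n$ points of the chain satisfies $y_0$, so by (1),
$$\xi\in v\ \Longrightarrow\ f(v)\notin P\ \text{ and }\ hf(v)=t.\tag{4}$$
Define $g\colon{\uparrow}w\to P[D;n,n]$ by
$$g(v)=\begin{cases}c'_j&\text{if }x_j\in v,\\ hf(v)&\text{if }\xi\notin v.\end{cases}$$
The fibres of $g$ are clopen, and $g(w)$ is the root. By (P3), it remains to show that $g$ is a p-morphism.

*Monotonicity.* Let $v\le v'$.

- If $x_j\in v'$, then by (1) and (3), either $x_i\in v$ for some $i\ge j$, or $f(v)\in D$. In both cases, $g(v)\le c'_j$.
- If $\xi\in v$ and $\xi\notin v'$, then $g(v')=t$ by (4).
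- If neither point contains $\xi$, use the monotonicity of $hf$.

*The back condition.* Let $g(v)\le b$.

- If $b=t$, choose $v'\ge v$ with $f(v')=t$. Then $g(v')=t$ by (4).
- If $b=c'_j$, then $x_i\in v$ for some $i\ge j$, or $f(v)\in D$. By (1) and (2), $v$ sees a point containing $x_j$.
- Otherwise, $b\in P[D;n]\setminus\{t\}$ and $g(v)=hf(v)$. So $hf(v')=b$ for some $v'\ge v$, and $g(v')=b$ by (4). ∎

**Theorem 3.3.** *Every coherent logic that is not locally tabular is contained in $\mathsf{S4Grz.2}$.*

*Proof.* Let $\mathsf L$ be such a logic. For a finite tree $S$, let $S_n$ be obtained by replacing each leaf with an $n$-element chain and then adding a greatest element. We prove, by induction on the size of $S$, that $S_n$ is a frame for $\mathsf L$ for all $n\geq 1$. We use repeatedly that shortening one of these chains gives a p-morphic image.

If $S$ has one point, then $S_n$ is a chain, and is a frame for $\mathsf L$ because $\mathsf L$ is not locally tabular. Otherwise, choose a leaf $\ell$ at maximal distance from the root, with parent $p$, and put $S'=S\setminus\{\ell\}$.

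If $\ell$ is the only child of $p$, then $S_n$ is a p-morphic image of $S'_{n+1}$. If $p$ has another child $\ell'$, then $\ell'$ is also a leaf. Let $P$ be $S_n$ without the chains replacing $\ell$ and $\ell'$, and let $D=\{u\mid u\le p\}$. Each $P[D;m]$ is a p-morphic image of $S'_{\max(m,n)}$, and hence a frame for $\mathsf L$. By Lemma 3.2, so is $P[D;n,n]=S_n$.

Finally, a finite rooted poset with a greatest element is a p-morphic image of $S_1$, where $S$ is its unravelling into a tree. So all these posets are frames for $\mathsf L$. ∎

Our second application bounds the depth of proper clusters. The last step of the proof is the comparison of a chain with a cluster used in [4, 15] to refute uniform interpolation for $\mathsf{S4}$. The additional work lies in obtaining the frames needed for this comparison.

**Theorem 3.4.** *Every coherent logic contains $\mathsf G_k$ for some $k\ge1$.*

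*Proof.* Suppose that $\mathsf L$ is coherent and that every $\mathfrak F_k$ with $k\ge1$ is a frame for $\mathsf L$. Then all finite chains are frames for $\mathsf L$. By Theorem 3.3, so are all finite rooted posets with a greatest element.

We define three sequences of models over the variables $y,d$. In each of them, $y$ holds at $c_i$ exactly when $i$ is odd, and $d$ fails at $c_i$.

- $A_m$ consists of a chain $c_1>\dots>c_m$ and a root $a$ below it, satisfying $d\wedge\neg y$.
- $B_m$ extends $A_m$ by a point $c_{m+1}<c_m$ incomparable with $a$, and a new root $b$ below $a$ and $c_{m+1}$, satisfying $d\wedge\neg y$.
- $E_m$ is obtained from $A_m$ by inserting a two-element cluster between $a$ and $c_m$. Its points satisfy $\neg d\wedge y$ and $\neg d\wedge\neg y$.

The models $A_m$ and $B_m$ are reduced and based on frames for $\mathsf L$.

Consider the points $c_i$ with $i>j$, together with the cluster points of $E_m$ for $m>j$. By induction on $j$, any two of them that agree on $y$ agree on all formulas of modal depth at most $j$. By a second induction, when $m>j+1$, all points satisfying $d$ in the three models agree on these formulas. So the three sequences are pairwise asymptotic.

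First let
$$\sigma=d\to\big(\Diamond(d\wedge x)\wedge\Diamond(d\wedge\neg x)\big).$$
Each $A_m$ has a $\sigma$-cover: replace $a$ by a two-element cluster, obtaining the frame $\mathfrak F_m$, and make $x$ true at one of its two points. By Lemma 3.1, for large $m$ the model $B_m$ has a $\sigma$-cover $w$, with associated morphism $f$.

Map ${\uparrow}w$ to the frame of $E_m$ as follows. Send $f^{-1}(b)$ to the root and $f^{-1}(c_i)$ to $c_{\min(i,m)}$. Send the points of $f^{-1}(a)$ to the two cluster points according to whether they contain $x$. A point of $f^{-1}(a)$ sees points containing $d\wedge x$ and $d\wedge\neg x$, and these must again lie in $f^{-1}(a)$. It follows that the map is a surjective morphism. So $E_m$ is based on a frame for $\mathsf L$ for large $m$, and, shortening the chain, for all $m$.

Now let
$$\sigma'=(d\to\Diamond x)\wedge\Big(x\to\big(\neg d\wedge\Diamond(x\wedge y)\wedge\Diamond(x\wedge\neg y)\big)\Big).$$
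Making $x$ true exactly on the cluster gives a $\sigma'$-cover of $E_m$. Hence some $A_m$ has a $\sigma'$-cover $w'$, with associated morphism $f'$.

Some point of ${\uparrow}w'$ contains $x$, and every such point is mapped to some $c_i$. Choose such a point $v$ with $i$ least. Then $v$ sees points containing $x\wedge y$ and $x\wedge\neg y$. By the choice of $i$, both are mapped to $c_i$. This is impossible, since $f'$ respects $y$. ∎

## 4 Modal Logics

In this section, we prove the characterization. We first encode the models of $\mathsf G_k$ by models of $\mathsf{S4Grz.2}$. The encoding is used twice: to transfer Visser's theorem to $\mathsf G_k$, and, together with Theorem 3.3, to show that a coherent logic is locally principal.

### 4.1 Collapsing the Top Layers

Fix $\bar x$ and $k\ge1$, and let $T$ be the set of points of $X(\bar x)$ of depth at most $k$. By (P1), each $z\in T$ is defined in $X(\bar x)$ by a formula $\chi_z$. Put $\tau=\bigvee_{z\in T}\chi_z$.

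Let $\bar y$ consist of a variable $e$, a variable $x'$ for each $x\in\bar x$, and a variable $y_z$ for each $z\in T$. Define a substitution $\gamma$ by
$$\gamma(e)=\tau,\qquad\gamma(x')=x\wedge\neg\tau,\qquad\gamma(y_z)=\Diamond\chi_z\wedge\neg\tau .$$
Thus $\gamma^*$ collapses $T$ to one point, and labels every other point with the members of $T$ that it sees.

Translate formulas $\varphi(\bar x)$ into formulas $\varphi^\circ(\bar y)$ by putting $x^\circ=x'$, commuting with the Boolean connectives, and setting
$$(\Diamond\varphi)^\circ=\Diamond(\neg e\wedge\varphi^\circ)\vee\bigvee\{y_z\mid z\in T,\ \varphi\in z\}.$$
An induction on $\varphi$ gives
$$\varphi\in u\iff\varphi^\circ\in\gamma^*(u)\qquad\text{for all }u\in X(\bar x)\setminus T.\tag{5}$$
Let $t\in X(\bar y)$ be the type of the one-point model in which only $e$ is true. It is isolated by (P1).

**Lemma 4.1.** *The map $\gamma^*\colon X(\bar x)\to X(\bar y)$ has the following properties.*

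- (a) *The preimage of $t$ is $T$, the map is injective outside $T$, and $t$ is the greatest element of every ${\uparrow}\gamma^*(u)$.*
- (b) *The map is open.*
- (c) *$u\in X_{\mathsf G_k}(\bar x)$ if and only if $\gamma^*(u)\in X_{\mathsf{S4Grz}}(\bar y)$.*

*In particular, $\gamma^*$ restricts to an open map from $X_{\mathsf G_k}(\bar x)$ to $X_{\mathsf{S4Grz}}(\bar y)$, with image contained in $X_{\mathsf{S4Grz.2}}(\bar y)$.*

*Proof.* (a) This follows from the definition of $\gamma$, from (5), and from the fact that every point sees a point of $T$.

(b) We show that the image of $\gamma^*$ is $[\Box\Delta]$, where $\Delta$ is the conjunction of the following formulas:
$$\Diamond e,\qquad e\to\Box e,\qquad e\to\neg y\quad(y\in\bar y\setminus\{e\}),$$
$$\Diamond y_z\to y_z\quad(z\in T),\qquad y_z\to y_{z'}\quad(z\le z'\text{ in }T),$$
$$\neg e\to\Big(\neg\tau^\circ\wedge\bigvee_{z\in T}y_z\Big).$$
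Every point in the image contains $\Box\Delta$; for the last formula, use (5).

Conversely, let $\Box\Delta\in v$ and $v\ne t$. The only point of ${\uparrow}v$ containing $e$ is $t$. Form a model $M$ over $\bar x$ on the disjoint union of ${\uparrow}v\setminus\{t\}$ and $T$. Both parts keep their order, and $w\le z$ holds for $w$ in the first part and $z\in T$ exactly when $y_z\in w$. The second line of $\Delta$ makes this relation transitive. The set $T$ keeps its valuation, and $x$ holds at a point $w$ of the first part exactly when $x'\in w$.

By induction, a formula $\varphi$ holds in $M$ at such a point $w$ if and only if $\varphi^\circ\in w$. By the last line of $\Delta$, the formula $\tau$ therefore holds exactly on $T$. Hence $\Diamond\chi_z$ holds at $w$ if and only if $y_z\in w$.

The map $M\to{\uparrow}v$ that sends $T$ to $t$ and fixes the other points is a p-morphism, since each $w$ sees $t$ in ${\uparrow}v$ and some point of $T$ in $M$. By the previous paragraph, for each $y\in\bar y$, the formula $\gamma(y)$ holds at a point of $M$ exactly when its image contains $y$. So $\gamma^*$ maps the type of $v$ in $M$ to $v$.

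Now $\gamma^*$ is a continuous bijection, and hence a homeomorphism, from the clopen set $X(\bar x)\setminus T$ onto the clopen set $[\Box\Delta]\setminus\{t\}$. Since it maps $T$ to an isolated point, it is open.

(c) Every non-empty closed upset of ${\uparrow}\gamma^*(u)$ contains $t$, and so admits no morphism onto $\mathfrak F_0$. By (P4), it suffices to prove that some closed upset of ${\uparrow}u$ admits a morphism onto $\mathfrak F_k$ if and only if some closed upset of ${\uparrow}\gamma^*(u)$ admits a morphism onto $\mathfrak F_1$.

Suppose that a closed upset $Y\subseteq{\uparrow}u$ admits a morphism onto $\mathfrak F_k$. The points mapped to the cluster have depth greater than $k$. Collapsing the chain of $\mathfrak F_k$ thus gives a morphism from $Y$ onto $\mathfrak F_1$ that is constant on $Y\cap T$. By (a), it factors through a morphism from $\gamma^*[Y]$ onto $\mathfrak F_1$.

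Conversely, suppose that a closed upset of ${\uparrow}\gamma^*(u)$ admits a morphism onto $\mathfrak F_1$. Composing with $\gamma^*$, we obtain a morphism $f$ from a closed upset of ${\uparrow}u$ onto $\mathfrak F_1$. The preimage $C$ of the cluster is closed and disjoint from $T$. By (P2), choose a maximal point $z$ of $C$. Then $C\cap{\uparrow}z$ is the cluster of $z$; it is clopen in ${\uparrow}z$, and $f$ maps it onto the cluster of $\mathfrak F_1$.

Map this set to the cluster of $\mathfrak F_k$ using $f$, and map each other point of ${\uparrow}z$, of depth $j\le\infty$ say, to $c_{\min(j,k)}$. Since $z\notin T$, it follows from (P1) that this is a morphism from ${\uparrow}z$ onto $\mathfrak F_k$.

The final statement follows from (a)–(c), since a frame with a greatest element validates $\Diamond\Box x\to\Box\Diamond x$. ∎

**Lemma 4.2.** *For every $k\ge1$ and every substitution $s$, the map $s^*\colon X_{\mathsf G_k}(\bar x_1)\to X_{\mathsf G_k}(\bar x_2)$ is open.*

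*Proof.* For $i=1,2$, let $T_i,\bar y_i,e_i,\gamma_i$ be the data defined above for $\bar x_i$, and let $^\circ$ be the translation for $\bar x_1$. Define a substitution $r$ of formulas in $\bar y_1$ for the variables $\bar y_2$ by
$$r(e_2)=e_1\vee\big(s\gamma_2(e_2)\big)^\circ,\qquad r(y)=\neg e_1\wedge\big(s\gamma_2(y)\big)^\circ\quad(y\ne e_2).$$
For each $y\in\bar y_2$, the formulas $\gamma_1r(y)$ and $s\gamma_2(y)$ define the same subset of $X(\bar x_1)$. Outside $T_1$, this follows from (5). On $T_1$, both hold exactly when $y=e_2$, because $s^*[T_1]\subseteq T_2$. Hence
$$r^*\gamma_1^*=\gamma_2^*s^*.$$

Let $W$ be open in $X_{\mathsf G_k}(\bar x_1)$. By Lemma 4.1 and Theorem 2.2, the set
$$O=r^*\gamma_1^*[W]=\gamma_2^*s^*[W]$$
is open in $X_{\mathsf{S4Grz}}(\bar y_2)$. Its preimage under $\gamma_2^*$ is open in $X_{\mathsf G_k}(\bar x_2)$, and agrees with $s^*[W]$ outside $T_2$ by Lemma 4.1(a). Since $T_2$ is a finite set of isolated points, $s^*[W]$ is open. ∎

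### 4.2 The Coherent Extensions of S4

We can now combine the encoding with the results of Section 3.

**Theorem 4.3.** *The following are equivalent for any normal extension $\mathsf L$ of $\mathsf{S4}$:*

1. *$\mathsf L$ is coherent.*
2. *$\mathsf L$ is a locally principal extension of $\mathsf G_k$ for some $k\ge1$.*
3. *For every formula $\varphi(\bar x,\bar y)$, there is a formula $\psi(\bar y)$ such that for all $\chi(\bar y)$,*
$$\vdash_{\mathsf L}\varphi\to\chi\iff\ \vdash_{\mathsf L}\psi\to\chi .$$

*In this case, (2) holds for every $k\geq1$ such that $\mathfrak F_k$ is not a frame for $\mathsf L$.*

*Proof.* (1)⇒(2). By Theorem 3.4, there exists $k\ge1$ with $\mathsf G_k\subseteq\mathsf L$. Fix any such $k$ and any $\bar x$. If $\mathsf L$ is locally tabular, then $X_{\mathsf L}(\bar x)$ is a finite upset, and so is open by (P1).

Otherwise, let $T,\bar y,\gamma$ be as in Section 4.1. By Lemma 4.1 and Theorem 3.3,
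$$\gamma^*[X_{\mathsf G_k}(\bar x)]\subseteq X_{\mathsf{S4Grz.2}}(\bar y)\subseteq X_{\mathsf L}(\bar y).$$
So $\gamma^*$ restricts to a continuous map from $X_{\mathsf G_k}(\bar x)$ to $X_{\mathsf L}(\bar y)$. By Lemma 2.1, the set $\gamma^*[X_{\mathsf L}(\bar x)]$ is open in $X_{\mathsf L}(\bar y)$. Its preimage is therefore open in $X_{\mathsf G_k}(\bar x)$. By Lemma 4.1(a), this preimage agrees with $X_{\mathsf L}(\bar x)$ outside the finite set $T$ of isolated points. Hence $X_{\mathsf L}(\bar x)$ is open in $X_{\mathsf G_k}(\bar x)$.

(2)⇒(3). The set $[\varphi]\cap X_{\mathsf L}(\bar x,\bar y)$ is clopen in $X_{\mathsf G_k}(\bar x,\bar y)$. By Lemma 4.2 and compactness, its image under $\pi$ is clopen. Any formula $\psi$ defining this image in $X_{\mathsf L}(\bar y)$ has the required property.

(3)⇒(1). The image of $[\varphi]\cap X_{\mathsf L}(\bar x,\bar y)$ under $\pi$ is closed, and so is the intersection of the clopen sets containing it. By (3), there is a least such clopen set. Hence the image is clopen, and Lemma 2.1 applies. ∎

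Condition (2) has a direct meaning for finite models. The logic is determined by finite frames whose proper clusters have depth at most $k$. Among reduced rooted models of this kind over a fixed set of variables, being based on a frame for $\mathsf L$ depends only on the formulas of some bounded modal depth that hold at the root.

**Corollary 4.4.**

- (a) *Every coherent extension of $\mathsf{S4}$ has the finite model property.*
- (b) *$\mathsf{S4Grz.2}$ is the greatest coherent extension of $\mathsf{S4}$ that is not locally tabular.*
- (c) *The coherent extensions of $\mathsf{S4}$ are closed under finite meets and joins.*
- (d) *There are continuum many coherent extensions of $\mathsf{S4Grz}$ that are not locally tabular.*

*Proof.* (a) Let $\mathsf L$ be locally principal over $\mathsf G_k$, and let $\varphi(\bar x)\notin\mathsf L$. The set $W=[\neg\varphi]\cap X_{\mathsf L}(\bar x)$ is non-empty and open in $X_{\mathsf G_k}(\bar x)$. So $\gamma^*[W]$ is non-empty and open in $X_{\mathsf{S4Grz}}(\bar y)$. By the finite model property of $\mathsf{S4Grz}$, there exists $u\in W$ such that ${\uparrow}\gamma^*(u)$ is finite. Since $\gamma^*$ has finite fibres, ${\uparrow}u$ is finite. It is a frame for $\mathsf L$ by (P3), and it refutes $\varphi$.

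(b) The space $X_{\mathsf{S4Grz.2}}(\bar x)$ consists of the points of $X_{\mathsf{S4Grz}}(\bar x)$ that see exactly one point of depth $1$. By (P1), this is a clopen condition. So $\mathsf{S4Grz.2}$ is locally principal over $\mathsf{S4Grz}$, and hence coherent. It has all finite chains as frames, and Theorem 3.3 completes the proof.

(c) Any two coherent logics are locally principal over a common $\mathsf G_k$, since $\mathfrak F_k$ is a p-morphic image of $\mathfrak F_{k+1}$ for $k\geq1$. The spaces of their meet and join are the union and the intersection of their spaces.

(d) We use a familiar antichain of frames. For $n\ge3$, let $\mathfrak D_n$ have a root, $n$ points of depth $2$, and $n$ maximal points, where the $i$-th point of depth $2$ sees all maximal points except the $i$-th.

If $m\ne n$, then no upset of $\mathfrak D_n$ maps p-morphically onto $\mathfrak D_m$. Indeed, considering depth and size, the upset would be all of $\mathfrak D_n$, with $n>m$. Two maximal points would then have the same image, and this image would be seen by every non-maximal point of $\mathfrak D_m$.

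For non-empty $I\subseteq\{3,4,\dots\}$, let $\mathsf L_I$ be the intersection of $\mathsf{S4Grz.2}$ with the logic of $\{\mathfrak D_n\mid n\in I\}$. The latter logic is locally tabular, so $\mathsf L_I$ is coherent by (b) and (c). It is not locally tabular, and it contains the Jankov–Fine formula of $\mathfrak D_m$ exactly when $m\notin I$. ∎

Part (b) shows that $\mathsf{S4.3Grz}$ is not coherent, settling the case left open in [10]. More generally, a logic of bounded width or bounded branching is coherent only if it is locally tabular. The same holds for every proper subframe extension of $\mathsf{S4Grz}$, since each finite poset is a subframe of a finite rooted poset with a greatest element. By (a), a finitely axiomatized coherent extension of $\mathsf{S4}$ is decidable.

Let us also comment on the position of clusters. It is remarked in [10], with reference to a proof in [5], that a transitive logic with the finite model property is not coherent if it admits all finite reflexive chains and the two-element cluster. This needs the cluster to occur below the chains, as in Theorem 3.4. If it is admitted only as a separate frame, the conclusion can fail: $\mathsf{S5}\cap\mathsf{S4Grz}$ is coherent by (c).

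## 5 Intermediate Logics

In this section, we apply the encoding to varieties of Heyting algebras. The fixpoint criterion of [10] gives no information here, because by Ruitenburg's theorem [13] the iterates of any increasing monotone term already stabilize in $\mathsf{IPC}$.

We keep the earlier notation, with $X(\bar x)$ now the Esakia space of prime theories of $\mathsf{IPC}$ in $\bar x$. Lemma 2.1 holds with the same proof, omitting the box. An intermediate logic $\mathsf L$ is locally principal over $\mathsf{IPC}$ exactly when each $X_{\mathsf L}(\bar x)$ is open in $X(\bar x)$. Recall that $\mathsf{KC}$ extends $\mathsf{IPC}$ by $\neg x\vee\neg\neg x$, which is valid on every poset with a greatest element.

**Theorem 5.1.** *An intermediate logic $\mathsf L\subseteq\mathsf{KC}$ is coherent if and only if its finitely generated free algebras are finitely presented Heyting algebras.*

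*Proof.* The condition is sufficient, because $\mathsf{IPC}$ is coherent by Pitts' theorem [12].

For necessity, fix $\bar x$, and let $T$ be the finite set of maximal points of $X(\bar x)$. Each $z\in T$ is isolated and defined by a conjunction $\chi_z$ of literals. Put $\tau=\bigvee_{z\in T}\chi_z$. With $\bar y$ as in Section 4.1, define
$$\gamma(e)=\tau,\qquad\gamma(x')=x\vee\tau,\qquad\gamma(y_z)=\neg\chi_z\vee\tau .$$
Let $^\circ$ commute with $\wedge$ and $\vee$, and put $x^\circ=x'$, $\bot^\circ=e$, and
$$(\varphi\to\psi)^\circ=(\varphi^\circ\to\psi^\circ)\wedge\bigwedge\{y_z\mid z\in T,\ \varphi\in z,\ \psi\notin z\}.$$
By induction, $\gamma(\varphi^\circ)$ and $\varphi\vee\tau$ define the same subset of $X(\bar x)$. Hence $\gamma^*$ is injective outside $T$, and $T$ is the preimage of the maximal point at which all of $\bar y$ hold. This point is the greatest element of every ${\uparrow}\gamma^*(u)$, so
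$$\gamma^*[X(\bar x)]\subseteq X_{\mathsf{KC}}(\bar y)\subseteq X_{\mathsf L}(\bar y).$$

If $\mathsf L$ is coherent, then $\gamma^*[X_{\mathsf L}(\bar x)]$ is open in $X_{\mathsf L}(\bar y)$. Its preimage is open in $X(\bar x)$ and agrees with $X_{\mathsf L}(\bar x)$ outside $T$. So $X_{\mathsf L}(\bar x)$ is open. ∎

Since the points with finite upsets are dense in $X(\bar x)$, every coherent logic contained in $\mathsf{KC}$ has the finite model property. The converse fails, as is shown by the Kreisel–Putnam logic $\mathsf{KP}\subseteq\mathsf{KC}$. This logic has the finite model property [1] and is axiomatized by
$$(\neg x\to y\vee z)\to(\neg x\to y)\vee(\neg x\to z).$$

**Corollary 5.2.** *$\mathsf{KP}$ is not coherent.*

*Proof.* Take the Rieger–Nishimura ladder $r_0,r_1,\dots$, where $r_i\le r_j$ if and only if $i=j$ or $i\ge j+2$. Add a point $t$ above the whole ladder and a point $s$ incomparable with all others. Make $x$ true at $r_0$ and $t$, make $y$ true at $t$, and make $z$ true at $s$.

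Form $M_i$ by placing a root below ${\uparrow}r_i\cup\{s\}$, and $N_i$ by placing a root below ${\uparrow}r_i\cup{\uparrow}r_{i+1}\cup\{s\}$. No variable holds at these roots.

A formula that fails at $r_j$ fails at all $r_i$ with $i\ge j+2$, so its truth value at $r_i$ is eventually constant. By induction on formulas, its truth values at the roots of $M_i$ and $N_i$ are eventually constant and equal. So the types of $M_i$ and $N_i$ converge to a common limit.

The frame of $M_i$ validates $\mathsf{KP}$. Indeed, the upset of each point other than the root has a greatest element. At the root, it suffices to note that under any valuation, a negated formula defines one of $\varnothing$, $\{s\}$, ${\uparrow}r_i$, and the whole frame, each of which is empty or rooted. Hence the common limit lies in $X_{\mathsf{KP}}(x,y,z)$.

The ladder is the universal model in the variable $x$, and $r_i,r_{i+1}$ are incomparable. So there are formulas $\alpha,\beta$ such that, in the ladder, $\alpha$ holds at $r_i$ but not at $r_{i+1}$, and $\beta$ holds at $r_{i+1}$ but not at $r_i$. Replacing $\bot$ by $y$ in these formulas, we may assume that the same is true after $t$ is added. The root of $N_i$ then satisfies $\neg z\to\alpha\vee\beta$, but neither $\neg z\to\alpha$ nor $\neg z\to\beta$.

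Thus the type of $N_i$ lies outside $X_{\mathsf{KP}}(x,y,z)$ for every $i$. This set is therefore not open, and Theorem 5.1 applies. ∎

Let us remark finally on the limits of these results. Lemma 3.2 uses labels that alternate along a chain, and persistent valuations do not provide such labels. For this reason, Theorem 5.1 assumes the inclusion in $\mathsf{KC}$ whose modal counterpart is proved in Theorem 3.3. Both Lemma 3.2 and the encoding of Section 4.1 also collapse an upset to a point, which is not possible in irreflexive frames. We leave open whether every coherent extension of $\mathsf{GL}$ is locally principal over $\mathsf{GL}$, and whether coherence is decidable for finitely axiomatized extensions of $\mathsf{S4}$.

## References

[1] A. Chagrov and M. Zakharyaschev, *Modal Logic*, Oxford University Press, 1997.

[2] K. Fine, An ascending chain of S4 logics, *Theoria* 40 (1974), 110–116.

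[3] K. Fine, Logics containing K4. Part I, *J. Symbolic Logic* 39 (1974), 31–42.

[4] S. Ghilardi and M. Zawadowski, Undefinability of propositional quantifiers in the modal system S4, *Studia Logica* 55 (1995), 259–271.

[5] S. Ghilardi and M. Zawadowski, *Sheaves, Games, and Model Completions*, Kluwer, 2002.

[6] S. van Gool, Uniform interpolation, arXiv:2512.15391, 2025.

[7] S. van Gool, G. Metcalfe, and C. Tsinakis, Uniform interpolation and compact congruences, *Ann. Pure Appl. Logic* 168 (2017), 1927–1948.

[8] S. van Gool and L. Reggio, An open mapping theorem for finitely copresented Esakia spaces, *Topology Appl.* 240 (2018), 69–77.

[9] T. Kowalski and G. Metcalfe, Uniform interpolation and coherence, *Ann. Pure Appl. Logic* 170 (2019), 825–841.

[10] T. Kowalski and G. Metcalfe, Coherence in modal logic, *Advances in Modal Logic* 12, College Publications, 2018; arXiv:1902.02540.

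[11] L. L. Maksimova, Modal logics of finite slices, *Algebra and Logic* 14 (1975), 188–197.

[12] A. M. Pitts, On an interpretation of second order quantification in first order intuitionistic propositional logic, *J. Symbolic Logic* 57 (1992), 33–52.

[13] W. Ruitenburg, On the period of sequences $(A^n(p))$ in intuitionistic propositional calculus, *J. Symbolic Logic* 49 (1984), 892–899.

[14] V. Yu. Shavrukov, Subalgebras of diagonalizable algebras of theories containing arithmetic, *Dissertationes Math.* 323 (1993).

[15] A. Visser, Uniform interpolation and layered bisimulation, in *Gödel '96*, Lecture Notes in Logic 6, Springer, 1996, 139–164.

[16] W. H. Wheeler, Model-companions and definability in existentially complete structures, *Israel J. Math.* 25 (1976), 305–330.
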